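# Integrable boundary conditions of arbitrary order for the 2D Toda lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boundary conditions for the infinite 2D Toda lattice on a half-plane are classified by means of higher symmetries. They may involve any number of sites, time derivatives of any order and auxiliary boundary fields. Among conditions invariant under a common shift of the fields, consistency with one higher symmetry leaves an explicit list labelled by two integers and a sign. Every member of the list is consistent with infinitely many symmetries.

## 1 Introduction

Most boundary conditions destroy the structures that make a soliton equation solvable. The exceptional ones are called integrable. They are recognized either by a reflection matrix [1] or by consistency with higher symmetries [2]. The second test is normally applied to a single *trial* symmetry and to conditions of a prescribed form. It does not tell whether the other symmetries survive, or what lies outside the ansatz.

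In dimension 1+1 much is known about the affine Toda equations. Boundary potentials were found in [3, 4] and terms linear in time derivatives in [5]. Boundaries with their own degrees of freedom were studied in [6, 7].

In dimension 2+1 the basic example is the infinite lattice

$$q_{tt}(n)-q_{zz}(n)=a_n^2-a_{n-1}^2,\qquad a_n=e^{(q(n+1)-q(n))/2},\qquad z>0. \tag{1}$$

Habibullin and Vil'danov [8] tested the conditions $q_z(n)=H_n(q(n-1),q(n),q(n+1))$ against a symmetry of Davey–Stewartson type and obtained

$$q_z(n)=c_na_n-c_{n-1}a_{n-1},\qquad \text{all }c_n^2=1\ \text{ or all }c_n=0. \tag{2}$$

They also conjectured that the order of the trial symmetry is fixed by the equation and the type of boundary. Conditions on curved boundaries were later derived by making two Lax pairs conjugate [9, 10, 11]. Krichever and Zabrodin [12, 13] found two constraints, of types C and B, which are preserved by infinitely many flows of the Toda hierarchy. These works construct examples or classify within an ansatz. To our knowledge, none proves completeness in all orders.

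In the present paper the restrictions on order and range are removed. We exhibit an infinite family of boundary conditions for (1), containing (2) and the two constraints of [12, 13]. One new series replaces the signs in (2) by scalar products of unit vectors moving on the boundary.

The main result, Proposition 2, says that this family is complete under two hypotheses stated in Section 2. It also shows that one higher symmetry implies all the others, which confirms the conjecture of [8] for this class. The results are local, and the initial boundary value problem is not studied.

## 2 Boundary conditions and higher symmetries

Write $q_n$ and $v_n$ for the values of $q(n)$ and $q_z(n)$ at $z=0$, and put $D=2\partial_t$. A *boundary condition* $\mathcal B$ is a system of analytic equations for $t$, $D^iq_n$, $D^iv_n$ and, possibly, auxiliary fields and their derivatives. Each equation contains finitely many variables.

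As usual in the symmetry approach, we work near a generic point, where everything is expressed through $t$ and a set of independent dynamical variables. Let $\mathcal F$ be the field of meromorphic functions, each depending on $t$ and finitely many of these variables. Let $\mathcal V$ be the Lie algebra of vector fields $X$ with $Xt=0$ and arbitrary values in $\mathcal F$ on the dynamical variables. Then $[D,\mathcal V]\subset\mathcal V$.

A *relation* is a finite $\mathcal F$-linear combination of the symbols $dD^iq_n$, $dD^iv_n$ that vanishes on $\mathcal V$. The relations form a module $\mathcal R$ over the ring $\mathcal F[D]$. We assume:

**(H1)** $\mathcal R$ has infinite rank, that is, $\mathcal B$ contains infinitely many independent equations.

**(H2)** $\mathcal B$ is invariant under $q_n\to q_n+f(t)$, $v_n\to v_n$, with $f$ arbitrary.

Any condition with one independent equation per site satisfies (H1). Hypothesis (H2) says that $q$ enters only through the $a_n$, as it does in (2).

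It is convenient to use the ring $\mathcal O=\mathcal F[[s]]$, with $f'=df/ds$. The boundary fields are replaced by their Taylor series $\sum_i (D^if)s^i/i!$, and $|_0$ means evaluation at $s=0$. Vector fields and $D$ act on $\mathcal O$ coefficientwise.

A *variation* is a family $\delta q_n,\delta v_n\in\mathcal O$. Relations are evaluated on it at $s=0$. It is *tangent* to $\mathcal B$ if all relations annihilate it, or equivalently if it equals $(Xq,Xv)$ for some $X\in\mathcal V$.

All matrices are indexed by $\mathbb Z$. A matrix has *degree* at most $d$ if $M_{nm}=0$ for $m>n+d$. Matrices of finite degree form an associative algebra. A matrix or a row is *finite* if it has finitely many nonzero entries. We write $M=M_++M_-$ for the upper and lower triangular parts, each taking half of the diagonal.

Let $E$ have the entries $E_{n,n+1}=a_n$ and no others, so that $(E^d)_{n,n+d}=e^{(q_{n+d}-q_n)/2}$ for all integers $d$. Put

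$$A=E-E^T-\operatorname{diag}(v_n),\qquad \tilde A=-A^T .$$

The operator $D-A$ is the time part of the Lax pair of (1). The reflection $z\to-z$ changes the sign of $v$ and interchanges $A$ and $\tilde A$.

Call a matrix $Y$ over $\mathcal O$ *admissible* if $Y'=[A,Y]$. It generates a variation $\delta_Y$ by

$$\delta q_n=Y_{nn},\qquad \delta A=Y_+'+[Y_+,A]=-Y_-'-[Y_-,A]. \tag{3}$$

The two expressions show that $\delta A$ is tridiagonal and that its off-diagonal entries agree with $\delta q$. A strictly triangular $Y$ generates the zero variation.

Suppose that $Z,\tilde Z$ have finite degree and that $Z,\tilde Z^T$ are admissible. Put

$$Y=Z+\tilde Z^T,\qquad B=Z-Y_-=Y_+-\tilde Z^T. \tag{4}$$

Then $B$ is a band matrix, and $\delta_YA=B'+[B,A]$.

The symmetries come from the Toda hierarchy [14]. Set $\partial_x=\partial_t-\partial_z$ and $\partial_y=\partial_t+\partial_z$, and take

$$L=E+q_x+\dots,\quad \tilde L=E+q_y+\dots,\qquad L'=[A,L],\quad \tilde L'=[\tilde A,\tilde L].$$

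The dots stand for matrices of negative degree, whose entries are the non-local variables. The *$j$-th symmetry* is $\delta_Y$ with $Z=L^j$, $\tilde Z=\tilde L^j$. The first one is $D$.

We call $\mathcal B$ *consistent* with the $j$-th symmetry if for every $L$ there is an $\tilde L$ that makes this variation tangent. Thus one half of the non-local variables is free, and the other half may be constrained.

For $j=2$ put $b_n=a_nL_{n+1,n}$ and $p_n=a_n\tilde L_{n+1,n}$. Then $b_n-b_{n-1}=q_{xx}(n)$ and $p_n-p_{n-1}=q_{yy}(n)$. With $h=b+p$, the symmetry reads

$$\begin{aligned}\delta q_n&=h_n+h_{n-1}+q_x(n)^2+q_y(n)^2,\\ \delta v_n&=\partial_t\big[(p-b)_n+(p-b)_{n-1}+q_y(n)^2-q_x(n)^2\big]-2a_n^2(v_n+v_{n+1})+2a_{n-1}^2(v_{n-1}+v_n).\end{aligned}$$

This is the trial symmetry of [8].

**Remark.** Adding the same function of $t$ to all $b_n$ and $p_n$ adds a shift (H2) to this flow. So (H2) is automatic if consistency holds identically in $h$, with $p-b$ independent of $h$. Conversely, under (H2) it is enough to check one choice of $b$ and $p$.

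## 3 The list of boundary conditions

Fix integers $k,N\ge0$ and a sign $\epsilon=\pm1$. Take $N$ even if $\epsilon=1$, and $N\geq1$ if $(k,\epsilon)=(0,-1)$. The condition $\mathcal B(k,\epsilon,N)$ requires a matrix $T$ on the boundary such that

$$\deg(T-E^k)<k,\qquad DT=AT+TA^T,\qquad \operatorname{rank}(T-\epsilon T^T)=N. \tag{5}$$

The middle equation is the familiar gauge equivalence between a solution and its mirror image [4, 9]. Conjugating a Lax operator to its adjoint goes back to [15].

Let us make (5) explicit. Factor $G=T-\epsilon T^T$ as $G_{nm}=2\langle\phi_n,\phi_m\rangle$ with $\phi_n\in\mathbb C^N$. The form is nondegenerate, symmetric for $\epsilon=-1$ and skew for $\epsilon=1$. Since $DG=AG+GA^T$, a time-dependent isometry brings the vectors to a gauge in which

$$D\phi_n=a_n\phi_{n+1}-a_{n-1}\phi_{n-1}-v_n\phi_n. \tag{6}$$

The entries of $T$ below the diagonal are $T_{nm}=\epsilon T_{mn}+2\langle\phi_n,\phi_m\rangle$. For $\epsilon=-1$ we also have $T_{nn}=\langle\phi_n,\phi_n\rangle$.

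Given (6), the matrix $DT-AT-TA^T$ has degree at most $k$ and equals $\epsilon$ times its transpose. So only its diagonals $0,\dots,k$ have to vanish. Those with numbers $l<k$ give evolution equations for $T_{n,n+l}$. Writing $T_{n,n+k-1}=w_n(E^{k-1})_{n,n+k-1}$, we obtain from diagonal $k$

$$q_z(n)+q_z(n+k)=q_t(n)-q_t(n+k)+w_{n+1}-w_n. \tag{7}$$

Hence the dynamical variables are:

- all $D^iq_n$, and the $D^iv_n$ with $0\le n<k$;
- the entries $T_{n,n+l}$ with $0\le l<k$, omitting $l=0$ when $\epsilon=-1$;
- the vectors $\phi_n$ modulo a common isometry. They are unit vectors when $(k,\epsilon)=(0,-1)$, a constraint preserved by (6) and (7).

The first members of the list are as follows.

**(i)** For $k=0$,
$$q_z(n)=a_n\langle\phi_{n+1},\phi_n\rangle-a_{n-1}\langle\phi_n,\phi_{n-1}\rangle .$$
Here the $\phi_n$ are unit vectors of an orthogonal space or arbitrary vectors of a symplectic space. The cases $N=0$ and $N=1$ give (2), with $c_n=\phi_n\phi_{n+1}$ in the second case.

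**(ii)** For $k=1$, $\epsilon=-1$, we have (7) with $w_n=\langle\phi_n,\phi_n\rangle$. The case $N=0$ is the analogue for the infinite lattice of case I in [5].

**(iii)** For $k=1$, $\epsilon=1$, $N=0$, we have (7) with $\partial_tw_n=a_n^2-a_{n-1}^2-q_z(n)w_n$.

**Proposition 1.** *Each $\mathcal B(k,\epsilon,N)$ satisfies (H1) and (H2) and is consistent with all the symmetries. The constraint on the non-local variables is $LT=T\tilde L$.*

**Proof.** Hypothesis (H2) is clear. For (H1), consider the $2rR$ functions $D^iq_n,D^iv_n$ with $i<r$ and $n$ in an interval of length $R$. By (6), (7) and the equations for $T_{n,n+l}$, they depend on at most $(r+1+K)(R+Kr)+kr$ variables, where $K$ depends only on $k$ and $N$. For $r=K+2$ and large $R$ they are therefore dependent. Disjoint intervals give independent relations.

For any admissible $Y$, put

$$\delta T=-Y_-T+TY_+^T. \tag{8}$$

This matrix has degree at most $k$ and top diagonal $\delta_Y(E^k)$. By (3), it solves the linearization of $T'=AT+TA^T$.

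Now let $Z$ be admissible of finite degree, and take $\tilde Z=T^{-1}ZT$ in (4). Then

$$\delta T=(B-Z)T+T(B^T+\tilde Z)=BT+TB^T. \tag{9}$$

Thus $\delta G=BG+GB^T$, which is induced by $\delta\phi=B\phi$. So the variation is tangent.

It remains to take $Z=L^j$. Diagonal $k$ of $LT=T\tilde L$ gives $\tilde L_{n+k,n+k}=q_x(n)+w_{n+1}-w_n$. This equals $q_y(n+k)$ by (7), so $\tilde L$ has the required form. ∎

By (9), the constraint $LT=T\tilde L$ is itself preserved by the flows $\delta L=[B,L]$, $\delta\tilde L=[-B^T,\tilde L]$. For $T=1$ and $T=E-E^T$ it is, up to gauge and reflection, the constraint of type C [12] and of type B [13].

**Proposition 2 (main result).** *Let $\mathcal B$ satisfy (H1) and (H2) and be consistent with the $j$-th symmetry for one $j\ge2$. Then, after replacing $v$ by $-v$ if necessary, $\mathcal B$ is locally one of the conditions $\mathcal B(k,\epsilon,N)$. More precisely:*

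*(a) there is a matrix $T$ over $\mathcal F$ satisfying (5);*

*(b) every solution $(\delta q,\delta v,\delta T)$ of the linearization of (5) is induced by some $X\in\mathcal V$. Hence the dynamical variables of $\mathcal B(k,\epsilon,N)$ remain independent on $\mathcal B$.*

*In particular, $\mathcal B$ is consistent with all the symmetries.*

**Corollary.** *Let $H_n$ be analytic functions of $t$ and of finitely many $a_m$ and their time derivatives, with no bound on range or order. If $q_z(n)=H_n$ is consistent with one symmetry with $j\geq 2$, then it is (2).*

Indeed, here the $D^iq_n$ are the only dynamical variables, so (b) forces $k=0$ and $N\le1$.

The remaining sections prove Proposition 2.

## 4 Wave operators

Let $\Psi=\mathcal O((\partial^{-1}))$ be the algebra of pseudo-differential operators in $\partial=d/ds$. The sign $\equiv$ means equality modulo operators of negative order.

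There is a column $\psi$ of operators $\psi_n=e^{-q_n/2}\partial^n+\dots$ such that

$$\partial\circ\psi=A\psi,\qquad \psi_0=e^{-q_0/2}.$$

Indeed, the ratios $r_n=\psi_{n+1}\psi_n^{-1}$ are found order by order from $a_nr_n=\partial+v_n+a_{n-1}r_{n-1}^{-1}$. Their coefficients are differential polynomials in $a_m^{\pm1}$ and $v_m$.

Any solution $\chi$ of $\partial\circ\chi=A\chi$ with $\operatorname{ord}\chi_n-n$ bounded above has the form $\psi P$ with $P\in\Psi$. To see this, subtract $\psi\psi_0^{-1}\chi_0$, so that $\chi_0=0$. If $\operatorname{ord}\chi_n\le n+d$, the coefficients $\gamma_n$ of $\partial^{n+d}$ satisfy $\gamma_n=a_n\gamma_{n+1}$. Hence they all vanish, and $d$ can be lowered indefinitely.

Define the matrix $Z(P)$ by $\psi P=Z(P)\psi$. By what was just shown, $P\mapsto Z(P)$ is an isomorphism of $\Psi$ onto the algebra of admissible matrices of finite degree. If $P=f\partial^d+\dots$, the top diagonal of $Z(P)$ is $fE^d$.

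The identity $\psi_0\partial=(\partial+q_0'/2)\psi_0$ gives $Z(\partial)_{00}=q_x(0)$. So the possible matrices $L$ are the $Z(Q)$ with $Q\equiv\partial$. The analogous objects built from $\tilde A$ are denoted $\tilde\psi$ and $\tilde Z(P)$.

**Lemma 1.** *Every variation is $\delta_Y$ for an admissible $Y$.*

**Proof.** Define triangular matrices by $\delta\psi=-Y_-\psi$ and $\delta\tilde\psi=-Y_+^T\tilde\psi$. Both have the diagonal $\delta q/2$. Varying the equations for $\psi$ and $\tilde\psi$ gives the two expressions (3) for $\delta A$. Their equality says that $Y=Y_++Y_-$ is admissible. ∎

By (3) and $Y'=[A,Y]$, each derivative of $\delta q_n$ or $\delta v_n$ is a finite linear combination of entries of $Y$. So each relation $\eta$ can be written as

$$\eta(\delta_Y)=\operatorname{tr}(\xi Y)|_0 \tag{10}$$

with a finite matrix $\xi$ over $\mathcal F$. Lemma 1 shows that $\xi\ne0$ when $\eta\neq0$.

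**Lemma 2.** *Let $\xi$ be a matrix over $\mathcal F$ of finite degree, with finitely many nonzero entries on each diagonal. If $\operatorname{tr}(\xi Z(P))|_0=0$ for all $P\in\Psi$, then $\xi=0$.*

**Proof.** Give $\partial$ weight $1$ and $s$ weight $-1$, and take $P=s^i\partial^{i+d}$. The part of highest weight in $\psi_nP$ is a constant times $\partial^ns^i\partial^{i+d}$. Setting $s=0$, we find that $Z(P)|_0$ has degree at most $d$, and that

$$Z(P)_{n,n+d}|_0=n(n-1)\cdots(n-i+1)\,(E^d)_{n,n+d}|_0. \tag{11}$$

If $\xi\neq0$, take $d=-\deg\xi$. Only the top diagonal of $\xi$ then contributes to the trace. Polynomials in $n$ separate finitely many points, so this diagonal vanishes, a contradiction. ∎

## 5 Symmetries tangent to the boundary condition

Let $\mathcal S$ consist of the operators $\sigma=X-B$, where $X\in\mathcal V$, $B$ is a band matrix over $\mathcal O$, and $XA=B'+[B,A]$. This equation says that $\sigma$ commutes with $\partial-A$. Hence $\mathcal S$ is a Lie algebra, as well as a vector space over $\mathcal F$. It plays the role of the algebra of additional symmetries [16], with coefficients now allowed to depend on the solution.

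The column $B\psi-X\psi$ solves the same equation as $\psi$. The same holds for $-B^T\tilde\psi-X\tilde\psi$ and $\tilde\psi$. So we can define $P_\sigma,\tilde P_\sigma\in\Psi$ by

$$(X-B)\circ\psi=\psi\circ(X-P_\sigma),\qquad (X+B^T)\circ\tilde\psi=\tilde\psi\circ(X-\tilde P_\sigma). \tag{12}$$

The maps $\pi(\sigma)=X-P_\sigma$ and $\tilde\pi(\sigma)=X-\tilde P_\sigma$ are Lie algebra homomorphisms. They are also defined on the operator $D-A$, which normalizes $\mathcal S$ and has $P=\tilde P=\partial$.

Compare (12) with the proof of Lemma 1. We see that $(Xq,Xv)$ and $B$ are given by (3) and (4) with $Z=Z(P_\sigma)$ and $\tilde Z=\tilde Z(\tilde P_\sigma)$. Conversely, suppose that a pair $(P,\tilde P)$ gives a tangent variation in this way. Then (4) provides $\sigma\in\mathcal S$ with $P_\sigma\equiv P$ and $\tilde P_\sigma\equiv\tilde P$. For example, the shifts (H2) give all pairs $(f,f)$ with $f\in\mathcal O$.

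Let $\mathcal S_i$ be the subspace on which both operators have order at most $i$. The pair $(f,\tilde f)$ of their coefficients at $\partial^i$ is called the *symbol of order $i$*. For $\sigma\in\mathcal S_i$ and $\tau\in\mathcal S_l$, with vector fields $X_\sigma$ and $X_\tau$, we have

$$P_{[\sigma,\tau]}=X_\sigma P_\tau-X_\tau P_\sigma-[P_\sigma,P_\tau]. \tag{13}$$

Thus $[\mathcal S_i,\mathcal S_l]\subset\mathcal S_{i+l-1}$ for $i,l\ge1$. For $i,l\ge2$ the last term of (13) dominates, and each component of the new symbol is $-(ifg'-lf'g)$, where $f$ and $g$ are the corresponding components for $\sigma$ and $\tau$.

**Lemma 3.** *(a) Every $P\in\Psi$ is congruent to some $P_\sigma$. (b) For all large $i$, the symbols of order $i$ are exactly the pairs $(f,f)$, $f\in\mathcal O$.*

**Proof.** Consistency provides $\sigma_*\in\mathcal S$ for which both operators have the form $\partial^j+O(\partial^{j-2})$. The first of them, being congruent to $Q^j$, can be any such operator modulo negative order. Differences therefore give every $P$ of order at most $j-2$.

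By (13), the bracket with $\sigma_*$ sends a leading term $g\partial^i$, for any $i\ge0$, to $-jg'\partial^{i+j-1}$. Every element of $\mathcal O$ is a derivative, so (a) follows.

Let $I$ be the set of orders in which all symbols $(f,f)$ occur. It contains $0$ by (H2), and it is stable under adding $j-1$. If $i,l\in I$ and $i,l\ge2$, then $i+l-1\in I$. Take $l=2j-2$ and note that $j-1$ and $2j-3$ are coprime. It follows that $I$ contains all large integers.

Suppose that another symbol occurs in some order $i\in I$, $i\geq2$. By subtraction we get a symbol $(g,0)$ with $g\ne0$. Brackets with $\sigma_*$ differentiate $g$, so after raising $i$ we may assume that $g$ is invertible. Then $lfg'-if'g$ takes all values in $\mathcal O$ as $f$ varies. Hence all pairs occur as symbols in all orders above some $r$.

Now evaluate a relation on the variations given by the pairs $(f\partial^l,0)$ and $(0,f\partial^l)$, for $0\le l\le r$. The results are linear differential operators applied to $f$. This defines a homomorphism of $\mathcal F[D]$-modules $\mathcal R\to\mathcal F[D]^{2r+2}$.

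By (H1), its kernel contains some $\eta\ne0$. This relation annihilates all pairs of order at most $r$ and all pairs coming from $\mathcal S$. Hence it annihilates every pair $(P,0)$, which contradicts (10) and Lemma 2. ∎

We next show that $\pi$ and $\tilde\pi$ are conjugate. Let $\Theta=\Theta_0\partial^k$, where $k\in\mathcal F$ and $\Theta_0\in\Psi$ is invertible of order zero. Conjugation by $\Theta$ is an automorphism of the Lie algebra $\mathcal FD\oplus\mathcal V\oplus\Psi\oplus\mathcal F\log\partial$. Here

$$[\log\partial,f]=f'\partial^{-1}+\dots,\qquad \partial^kX\partial^{-k}=X-X(k)\log\partial .$$

We count $\log\partial$ as an operator of order zero. Put

$$\rho(\sigma)=\Theta\tilde\pi(\sigma)\Theta^{-1},\qquad C(\sigma)=\rho(\sigma)-\pi(\sigma)\in\Psi\oplus\mathcal F\log\partial .$$

Since $\rho$ and $\pi$ are homomorphisms,

$$C([\sigma,\tau])=[\rho(\sigma),C(\tau)]+[C(\sigma),\pi(\tau)]. \tag{14}$$

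**Lemma 4.** *There is an operator $\Theta=\partial^k+\dots$ such that $C(\sigma)\in\mathcal F$ for all $\sigma\in\mathcal S$ and for $\sigma=D-A$.*

**Proof.** Call $\Theta$ *$m$-good* if $\operatorname{ord}C(\sigma)\le i-m$ on $\mathcal S_i$ for all large $i$. By Lemma 3(b), $\Theta=1$ is $1$-good.

*Improving an $m$-good operator.* For large $i$, the coefficient of $\partial^{i-m}$ in $C(\sigma)$ depends only on the symbol $(f,f)$. Denote it by $C_i(f)$. For large $i$ and $l$, the leading term of (14) is

$$C_{i+l-1}(ifg'-lf'g)=ifC_l(g)'-(l-m)f'C_l(g)+(i-m)C_i(f)g'-lC_i(f)'g. \tag{15}$$

Taking $f=g=1$ gives $C_i(1)'=i\nu$, with $\nu$ independent of $i$. Taking $f=1$, $g=s$ then gives

$$C_{i+l-1}(1)=(1-m/i)\,C_i(1)+C_l(s)'-l\nu s .$$

Replace $l$ by $l+1$ and subtract. This shows that $C_i(1)=\alpha+i\mu$ for large $i$, with $\alpha,\mu\in\mathcal O$. By the same formula, $(1-m/i)(\alpha+i\mu)$ is affine in $i$. Hence $\alpha=0$.

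Multiplying $\Theta$ on the left by $\exp(\gamma\partial^{1-m})$ keeps it $m$-good and adds $i\gamma'f+(m-1)\gamma f'$ to $C_i(f)$. Choose $\gamma'=-\mu$ and $\gamma|_0=0$. We then have $C_i(1)=0$.

Now (15) with $f=1$ reads $C_{i+l-1}(g')=C_l(g)'$. So $C_i$ is one and the same map $\ell$ for all large $i$. Both sides of (15) are then affine in $i$ and $l$, and the free terms give $f'\ell(g)=\ell(f)g'$. Thus $\ell(f)=\beta f'$, where $\beta=\ell(s)$ and $\beta'=\ell(1)=0$.

For $m\ge2$ this term is removed by the constant $\gamma=-\beta/(m-1)$. For $m=1$ it is removed by the factor $\partial^\beta$. The resulting operator is $(m+1)$-good.

For $m\geq 2$ the factors used at step $m$ are $1+O(\partial^{1-m})$. Their product therefore converges to an operator $\Theta$ that is $m$-good for every $m$.

*Passing to all elements.* Fix $\tau\in\mathcal S_l$ with $l\ge1$, or $\tau=D-A$ with $l=1$. By (14), for every $m$ and all large $i$,

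$$\operatorname{ord}\,[\rho(\sigma),C(\tau)]\le i+l-1-m\qquad(\sigma\in\mathcal S_i).$$

Suppose that $C(\tau)\notin\mathcal F$. Disregarding a summand from $\mathcal F$, its leading part is either $\gamma\partial^p$ with $p\ne0$ and $\gamma\neq0$, or $\gamma+\alpha\log\partial$ with $p=0$ and $(\gamma',\alpha)\ne(0,0)$.

The coefficient of $\partial^{i+p-1}$ in the commutator is then $pf'\gamma-if\gamma'$ or $\alpha f'-if\gamma'$, respectively. It is nonzero for $f=1$ or for $f=s$. This is a contradiction once $m>l-p$.

Finally, let $\theta$ be the leading coefficient of $\Theta$. The coefficient of $\partial^{j-1}$ in $C(\sigma_*)$ is $j\theta'/\theta$. Hence $\theta\in\mathcal F$, and we may divide $\Theta$ by it. ∎

Since $C(\sigma)$ has no logarithmic term, $Xk=0$. Adding $\beta\in\mathcal F$ to $B$ adds $2\beta$ to $C(\sigma)$. So every element of $\mathcal S$ can be normalized to lie in $\mathcal S^0=\ker C$.

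For the shifts and for $D-A$, the operator $C$ has negative order and therefore vanishes. It follows that Lemma 3 holds for $\mathcal S^0$ as well. On $\mathcal S^0$ we have $\tilde P_\sigma\equiv\Theta^{-1}P_\sigma\Theta$. Consequently *every pair $(P,\Theta^{-1}P\Theta)$ gives a tangent variation.*

## 6 The reflection matrix

We can now finish the proof of Proposition 2.

**Step 1: $k$ is an integer.** Take a nonzero relation and its matrix $\xi$ from (10). Let $e$ be the largest value of $|n-m|$ with $\xi_{nm}\ne0$. Apply the relation to $(P,\Theta^{-1}P\Theta)$ with $P=s^i\partial^{i-e}$.

The computation (11) applies to $\tilde Z(\Theta^{-1}P\Theta)$, with $n-k$ in place of $n$ in the polynomial factor. Hence, for every polynomial $F$,

$$\sum_n(E^{-e})_{n,n-e}|_0\,\big(\xi_{n-e,n}F(n)+\xi_{n,n-e}F(n-k)\big)=0 .$$

If $k$ were not an integer, all the points $n$ and $n-k$ would be distinct. Both extreme diagonals of $\xi$ would then vanish, which is impossible.

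The conclusions of Section 5 are symmetric under $v\to-v$, $\Theta\to\Theta^{-1}$. We may therefore assume $k\ge0$.

**Step 2: construction of $T$.** Define $T$ by $\psi\Theta=T\tilde\psi$. Then

$$\deg(T-E^k)<k,\qquad T'=AT+TA^T,\qquad \tilde Z(\Theta^{-1}P\Theta)=T^{-1}Z(P)T .$$

By (12), the equality $C(\sigma)=0$ becomes

$$XT=BT+TB^T\qquad(\sigma\in\mathcal S^0). \tag{16}$$

For $D-A$ it gives $DT=AT+TA^T=T'$. So $T$ is the Taylor series of a matrix over $\mathcal F$ that satisfies the first two conditions in (5).

Now allow relations to contain the differentials $dT_{nm}$ too. With $\delta T$ defined by (8), such an extended relation still has the form (10) with a finite $\xi$.

Take $Y=Z+(T^{-1}ZT)^T$. If $Z=Z(P_\sigma)$ with $\sigma\in\mathcal S^0$, then by (9) and (16) this $Y$ generates $(Xq,Xv,XT)$. If $Z$ is admissible of negative degree, it generates zero. By Lemma 3(a), it follows that

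$$\operatorname{tr}\big((\xi+T\xi^TT^{-1})Z(P)\big)|_0=0\qquad\text{for all }P\in\Psi .$$

Each diagonal of $T\xi^TT^{-1}$ has finitely many nonzero entries. Lemma 2 therefore gives, at $s=0$,

$$\xi T+T\xi^T=0,\qquad\text{and by transposition}\qquad \xi T^T+T^T\xi^T=0. \tag{17}$$

Until Step 5, all matrices are evaluated at $s=0$.

**Step 3: the rank is finite.** Take $\xi\ne0$. Both $T$ and $T^T$ act injectively on finite rows. By (17), both map the row space of $\xi$ into that of $\xi^T$, which has the same finite dimension. So there are a finite row $u\ne0$ and a scalar $\mu$, algebraic over $\mathcal F$, such that

$$uG=0,\qquad G=T-\mu T^T .$$

Extend scalars and derivations to $\mathcal F(\mu)$. Let $U$ be the space of finite rows annihilated by $G$. If $\sigma\in\mathcal S^0$ and $X\mu=0$, then (16) gives $XG=BG+GB^T$. Hence $U$ is stable under $u\mapsto Xu+uB$.

For every large $i$ there is such a $\sigma$ with symbol $(1,1)$ of order $i$. Indeed, if some fixed element of $\mathcal S^0$ does not annihilate $\mu$, a multiple of it corrects any element of higher order. Denote the corresponding map on $U$ by $\nabla_i$. By (4), the extreme diagonals of its matrix $B$ are $E^i$ and $-(E^i)^T$.

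Let $n_1$ and $n_2$ be the first and last nonzero positions of $u$. The rows $\nabla_{i+l}u$ and $\nabla_l\nabla_iu$ are supported in $[n_1-i-l,\,n_2+i+l]$. Their entries at the right end are equal and nonzero. Their entries at the left end are opposite and nonzero.

These two rows allow us to remove both end entries of any row supported in that interval. By induction, every finite row is congruent modulo $U$ to one supported in a fixed interval. Thus $G$ has finite rank $N$.

The matrix $G+\mu G^T=(1-\mu^2)T$ then has finite rank as well, while $T$ does not. Hence $\mu=\epsilon=\pm1$. The restrictions on $N$ follow from $G^T=-\epsilon G$, and from $G_{nn}=2$ when $(k,\epsilon)=(0,-1)$. This proves (a).

**Step 4: the form of the relations.** The row space of $G$ is finite-dimensional and stable under $w\mapsto Dw-wA^T$. This map strictly enlarges the support of a nonzero finite row. So the row space of $G$ contains no nonzero finite row.

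Let $\xi$ be any finite solution of (17), and let $u$ be a row of $\xi$. Then $uG$ is finite, so $u\in U$.

By (17), the column space of $\xi$ is spanned by the columns $Tu^T$, with $u$ in the row space of $\xi$. Hence $\xi=T\omega$, where $\omega$ is a combination of products $u_2^Tu_1$ with $u_1,u_2\in U$. Since $uT^T=\epsilon uT$ on $U$, equation (17) becomes $T(\omega+\epsilon\omega^T)T=0$. So $\xi$ is a linear combination of the matrices

$$T(u_2^Tu_1-\epsilon u_1^Tu_2),\qquad u_1,u_2\in U. \tag{18}$$

**Step 5: there are no further constraints.** Let $(\delta q,\delta v,\delta T)$ solve the linearization of (5). By Lemma 1, choose $Y$ generating $(\delta q,\delta v)$.

The difference between $\delta T$ and the expression (8) solves the homogeneous equation and has degree less than $k$. It therefore equals $-ZT$ with $Z$ admissible of negative degree. After replacing $Y$ by $Y+Z$, formula (8) holds.

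For $u_1,u_2\in U$, the linearized rank condition gives $u_1\,\delta G\,u_2^T=0$ at $s=0$. Substituting (8) and using $uT^T=\epsilon uT$, we obtain

$$0=u_1\,\delta G\,u_2^T=-u_1YTu_2^T+\epsilon\,u_2YTu_1^T=-\operatorname{tr}\big(T(u_2^Tu_1-\epsilon u_1^Tu_2)Y\big).$$

By (18), every extended relation annihilates the triple. The triple is therefore induced by a vector field from $\mathcal V$, which proves (b).

The last assertion of Proposition 2 follows from Proposition 1. The correspondence $LT=T\tilde L$ is bijective, so the reflection $v\to-v$ does not affect it. ∎

**Remark.** Different triples $(k,\epsilon,N)$ give different conditions on $q$ and $v$. By the proof of Proposition 1 and Lemma 2, the matrix $T$ of $\mathcal B(k,\epsilon,N)$ satisfies (17) for every relation.

If $T_1$ and $T_2$ do so for the same $\xi\ne0$, then the admissible matrix $T_1T_2^{-1}$ commutes with $\xi$. Unless this matrix is $1$, either it or its difference from $1$ has a top diagonal $fE^d$ with $f\neq0$ and $d\ne0$. The support of the top diagonal of $\xi$ would then be invariant under the shift by $d$, which is impossible for a finite matrix. So $T_1=T_2$.

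Finally, equations (5) admit the periodic closure $q(n+M)=q(n)$, $T_{n+M,m+M}=T_{nm}$. It yields boundary conditions for the affine Toda system of period $M$, and case (i) with $N\le1$ returns those of [3]. We make no claim of completeness for these periodic systems.
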